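\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}

\title[NLS with nonlinear damping and a linear trapping potential]{Scattering for Defocusing NLS with Localized Nonlinear Damping and a Linear Trapping Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
$$i\partial_tu+\Delta u+ia(x)|u|^{2\sigma_2}u=|u|^{2\sigma_1}u+V(x)|u|^{2\sigma_3}u$$
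in $\R^3$, with decaying coefficients and $0<\sigma_2\le\min(1,\sigma_1)$. Lafontaine and Shakarov proved scattering for $\sigma_3>0$ when $a$ dominates the trapping part of $V$, and asked what happens for a linear potential, $\sigma_3=0$. We prove a uniform $H^1$ bound and, in the intercritical range, scattering for all $0\le\sigma_3<\sigma_1$, assuming only that $a>0$ almost everywhere on the trapping set. For the cubic equation with a linear potential no control condition is needed: any damping $a\not\equiv0$ makes every $H^1$ solution scatter. The main tools are a Morawetz estimate whose weight depends on the mass of the solution in balls, and Gevrey regularity in time for solutions without incoming radiation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions to
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu+\Delta u+ia(x)|u|^{2\sigma_2}u=|u|^{2\sigma_1}u+V(x)|u|^{2\sigma_3}u,\\
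u(0)=u_0\in H^1(\R^3),
\end{cases}
\end{equation}
where $a\ge0$, $V$ is real, and throughout
\begin{equation}\label{exp}
0<\sigma_1<2,\qquad 0<\sigma_2\le\min(1,\sigma_1),\qquad 0\le\sigma_3<\sigma_1 .
\end{equation}
Our main interest is the linear potential, $\sigma_3=0$. We say that $u$ \emph{scatters} if $\|u(t)-e^{it\Delta}u_+\|_{H^1}\to0$ as $t\to+\infty$, for some $u_+\in H^1$.

For $a=V=0$ and $\sigma_1>2/3$, all solutions scatter by the theorem of Ginibre and Velo \cite{GV}. If $a=0$, $\sigma_3=0$ and $-\Delta+V$ has a negative eigenvalue, there are standing waves \cite{RW} and scattering fails. A \emph{linear} damping acting on the trapping region restores scattering for trapping metrics \cite{LS1}, also in the presence of a magnetic field \cite{FMSWZ}. A nonlinear damping is much weaker at small amplitude; see \cite{ACS} for constant $a$. When $a$ is not constant the energy may also increase, so that even a uniform $H^1$ bound is not obvious.

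The closest work to ours is that of Lafontaine and Shakarov \cite{LS2}. For $\sigma_3>0$ and $\sigma_2\le\sigma_1$, they obtain the uniform bound and, for intercritical nonlinearities, scattering. Besides decay conditions, they require
\begin{equation}\label{old}
V_-+(x\cdot\nabla V)_+\le c_0\,a^{\frac{\sigma_3+1}{\sigma_2+1}} .
\end{equation}
They leave open whether their result extends to $\sigma_3=0$ for any range of $\sigma_2>0$. We show that it does, under the following hypotheses.

\begin{assum}[Decay]\label{A1}
We have $0\le a\in C^2(\R^3)$, $V\in W^{1,\infty}(\R^3)$, and
$$a+|D^2a|+|V|+|\nabla V|\lesssim\jb x^{-6}.$$
\end{assum}

\begin{assum}[Qualitative control]\label{A2}
We have $a>0$ almost everywhere on the trapping set
$$\Omega:=\{x\cdot\nabla V>0\}\cup\{\sigma_3V<0\}.$$
\end{assum}

Assumption \ref{A2} is weaker than \eqref{old}, since it does not compare the sizes of $a$ and $V$. We make no spectral assumption: $-\Delta+V$ may have any number of eigenvalues, and a resonance or an eigenvalue at zero.

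\begin{thm}\label{T1}
Under Assumption \ref{A1}, every solution of \eqref{eq} is global forward in time. If Assumption \ref{A2} also holds, then $\sup_{t\ge0}\|u(t)\|_{H^1}<\infty$.
\end{thm}

\begin{thm}\label{T2}
Under Assumptions \ref{A1} and \ref{A2}, if $\sigma_1>2/3$ then every solution of \eqref{eq} scatters.
\end{thm}

For the cubic equation the position of the damping is irrelevant.

\begin{thm}\label{T3}
Let $\sigma_1=1$, $\sigma_3=0$ and $0<\sigma_2\le1$. Suppose that Assumption \ref{A1} holds and that $a\not\equiv0$. Then every solution of \eqref{eq} is global, bounded in $H^1$, and scatters.
\end{thm}

Thus $a$ may be arbitrarily small and supported in a small ball far from the potential. The standing waves mentioned above show that the hypothesis $a\not\equiv0$ cannot be dropped.

Let us describe the proofs. As in \cite{LS2}, we bound the growth of the energy with a Morawetz estimate. For $\sigma_3=0$ the usual estimate has an error $\iint(\partial_rV)_+|u|^2$. This is quadratic in $u$, whereas the mass law only controls $\iint a|u|^{2\sigma_2+2}$. We correct the homogeneity by letting the weight depend on the solution: near the potential it is comparable to $m(t,|x|)^{\sigma_2}$, where $m(t,r)$ is the mass in the ball of radius $r$. The terms created by the time derivative of this weight combine into a positive expression (Section \ref{S3}). The weight $m$ itself corresponds to the two-particle weight $\max(|x|,|y|)$, a radial relative of the interaction functionals of \cite{CKSTT,CGT,PV}. For other powers we use integrations by parts reminiscent of Bernis' inequalities \cite{Be}.

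The resulting local decay is too slow for the usual Strichartz bootstrap. We prove scattering instead with the double Duhamel argument, as used in \cite{Tao}, and a decomposition into step functions borrowed from \cite{KoT}.

Theorem \ref{T3} is proved by a compactness--uniqueness argument, which must be run without an a priori bound on the energy. It produces a solution of the undamped equation that vanishes where $a>0$ and has no incoming radiation. We show that such a solution is Gevrey 2 in time, and conclude with the unique continuation theorem of Filippas, Laurent and L\'eautaud \cite{FLL}. Gaining time regularity in order to apply unique continuation is an idea of Joly and Laurent \cite{JL}, building on Hale and Raugel \cite{HR}. Loyola \cite{Lo} developed it for NLS under the geometric control condition.

We close with the limits of these results. For $\sigma_3>0$, the theorems of \cite{LS2} also allow $\sigma_2>1$ and some non-decaying coefficients, which we do not treat. For $\sigma_3=0$, the range $1<\sigma_2\le\sigma_1$ remains open. We do not know whether Theorem \ref{T3} holds for $\sigma_1\neq1$, because our Gevrey estimate uses that the nonlinearity is a polynomial.

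\subsection*{Notations}
We write $\sigma=\sigma_2$, $p=2\sigma+2$, $b=a|u|^{2\sigma}$, $B_r=B(0,r)$ and $\|\cdot\|_q=\|\cdot\|_{L^q}$. Implicit constants may depend on $a$, $V$, the exponents and $\|u_0\|_{H^1}$, but not on the parameters $T,L,\delta$ below. We often omit the time variable. We set
\begin{gather*}
m(r)=\int_{B_r}|u|^2,\qquad D=\int b|u|^2,\qquad \cD=\int b|\nabla u|^2,\\
A_T=\sup_{[0,T]}\|u\|_{H^1},\qquad\Gamma_T=1+A_T+\Big(\int_0^T\cD\,dt\Big)^{1/2}.
\end{gather*}
For $z\in\mathbb Z^3$ let $Q_z=B(z,2)$, $g_z=\int_{Q_z}|u|^2$ and $e_z=\int_{Q_z}(|u|^2+|\nabla u|^2+|u|^{2\sigma_1+2})$. The balls $B(z,1)$ cover $\R^3$. Our substitute for the local energy is
$$\cM=\sum_z\jb z^{-5}g_z^\sigma e_z+\sup_{r\ge1}r^{-4}m(r)^{\sigma+1}.$$

\section{Preliminaries}

\subsection{Linear estimates and local well-posedness}
We use the Strichartz estimates, including the endpoint \cite{KT}, and the subcritical local theory \cite{Ca}. Equation \eqref{eq} has a maximal solution in $C_tH^1$, which is unique in $L^\infty_tH^1$ and depends continuously on $u_0$. On compact intervals it belongs to $L^q_tW^{1,r}$ for all admissible pairs. It preserves $H^2$ regularity, and it is global unless its $H^1$ norm blows up. We compute with $H^2$ solutions and regularize the weights $|x|$ and $|x-y|$ in the usual way. The resulting estimates extend to $H^1$ solutions by continuity.

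Fix $0<\eps_0\le1/100$, let $1/r_\pm=1/6\mp\eps_0$, and put
$$X=L^{r_-}+L^{r_+},\qquad Y=L^{r_-'}\cap L^{r_+'},\qquad \|U\|_*=\max\{\|U\|_q:\ |1/q-2/3|\le2\eps_0\}.$$
In a decomposition $h=h_-+h_+$ of $h\in X$ one may always take $|h_\pm|\le|h|$. Let $K(t)=\min(t^{-1+3\eps_0},t^{-1-3\eps_0})$ for $t>0$, and $K(t)=0$ for $t\le0$. Then $K\in L^1$, and the dispersive and H\"older inequalities give
\begin{equation}\label{disp}
\|e^{it\Delta}h\|_X\lesssim K(t)\|h\|_Y\quad(t>0),\qquad\|Uh\|_Y\lesssim\|U\|_*\|h\|_X .
\end{equation}

A Banach-valued function $q$ of $t$ is \emph{Gevrey 2} if $\|\partial_t^kq\|\le C^{k+1}(k!)^2$ for all $k$, locally uniformly in $t$. We need the following case of the global unique continuation theorem of \cite{FLL}.

\begin{thm}[\cite{FLL}]\label{UC}
Let $q$ be Gevrey 2 on $\R$ with values in $L^\infty(B_r)$, for every $r$. Suppose that $v\in L^2_{\rm loc}(\R\times\R^3)$ solves $i\partial_tv+\Delta v+qv=0$ and vanishes on $\R\times\omega$, for some nonempty open set $\omega$. Then $v=0$.
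\end{thm}

\subsection{The mass, the energy and the Morawetz functionals}
Let
$$E=\int\frac{|\nabla u|^2}2+\frac{|u|^{2\sigma_1+2}}{2\sigma_1+2}+\frac{V|u|^{2\sigma_3+2}}{2\sigma_3+2},\qquad P=\frac{\sigma_1|u|^{2\sigma_1+2}}{\sigma_1+1}+\frac{\sigma_3V|u|^{2\sigma_3+2}}{\sigma_3+1}.$$
Direct computations, carried out in \cite[Section 2]{LS2}, give $\frac d{dt}\|u\|_2^2=-2D$, so that $\int_0^TD\lesssim1$, and
\begin{equation}\label{en}
E'=-\int b\big(|\nabla u|^2+2\sigma|\nabla|u||^2+|u|^{2\sigma_1+2}+V|u|^{2\sigma_3+2}\big)+\frac1p\int\Delta a\,|u|^p,
\end{equation}
\begin{equation}\label{mor}
\begin{aligned}
\frac d{dt}\int\nabla\chi\cdot\im(\bar u\nabla u)=\int{}&2D^2\chi\nabla u\cdot\nabla\bar u-\tfrac12\Delta^2\chi|u|^2+\Delta\chi\,P\\
&-\frac{\nabla\chi\cdot\nabla V}{\sigma_3+1}|u|^{2\sigma_3+2}-2b\nabla\chi\cdot\im(\bar u\nabla u).
\end{aligned}
\end{equation}
We apply the same computation in $\R^6$ to $\Psi=u(x)u(y)$ and a symmetric weight $\Phi(x,y)$. For $J_\Phi=\iint\nabla\Phi\cdot\im(\bar\Psi\nabla\Psi)$ it gives
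\begin{equation}\label{mor2}
\begin{aligned}
J_\Phi'=\iint{}&2D^2\Phi\nabla\Psi\cdot\nabla\bar\Psi-\tfrac12\Delta^2\Phi|\Psi|^2-2(b(x)+b(y))\nabla\Phi\cdot\im(\bar\Psi\nabla\Psi)\\
&+2\Big(\Delta_x\Phi\,P(x)-\frac{\nabla_x\Phi\cdot\nabla V(x)}{\sigma_3+1}|u(x)|^{2\sigma_3+2}\Big)|u(y)|^2 .
\end{aligned}
\end{equation}

\begin{lem}\label{local}
For $0<\kappa\le1$, uniformly in $z$,
$$\int_0^T\int_{B(z,1)}|u|^{2\kappa+2}\lesssim\Gamma_T+\int_0^Tg_z^\kappa e_z\,dt .$$
For $\kappa\le1/2$, we have $\int_{Q_z}|u|^{2\kappa+2}\lesssim g_z^\kappa e_z$ at each time.
\end{lem}

\begin{proof}
Let $h=\|u\|_{H^1(Q_z)}$. For $\kappa\le1/2$, the Gagliardo--Nirenberg inequality bounds the integral over $Q_z$ by $Cg_z^{1-\kappa/2}h^{3\kappa}\le Cg_z^\kappa h^2$.

Let $\kappa>1/2$. Take $\phi,\tilde\phi\in C_c^\infty(Q_z;[0,1])$ with $\phi=1$ on $B(z,1)$ and $\tilde\phi=1$ on $\operatorname{supp}\phi$. Put $\Phi=\phi(x)\phi(y)|x-y|$ and $g=\delta+\int\tilde\phi^2|u|^2$, with $0<\delta<1$. Then
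$$D^2\Phi\ge-C,\qquad\Delta_x\Phi=\frac{2\phi(x)\phi(y)}{|x-y|}+O(1),\qquad-\Delta^2\Phi=32\pi\phi(x)^2\delta_{x=y}+O(|x-y|^{-2}).$$
Since $P\ge-C|u|^2$, identity \eqref{mor2} and Hardy's inequality give
$$J_\Phi'\ge16\pi\int\phi^2|u|^4-C\big(ge_z+g(D\cD)^{1/2}+g^{1/2}hD\big).$$
Moreover $|J_\Phi|\lesssim g^{3/2}h$ and $|g'|\lesssim g^{1/2}h+D$. As $\kappa>1/2$, we get $|g^{\kappa-1}J_\Phi|\lesssim A_T$ and
$$(g^{\kappa-1}J_\Phi)'\ge16\pi g^{\kappa-1}\int_{B(z,1)}|u|^4-C\big(g^\kappa e_z+(D\cD)^{1/2}+A_TD\big).$$
By the H\"older and Young inequalities, $\int_{B(z,1)}|u|^{2\kappa+2}\le g^{\kappa+1}+g^{\kappa-1}\int_{B(z,1)}|u|^4$. Integrate in time and let $\delta\to0$.
\end{proof}

\section{A Morawetz estimate weighted by the mass}\label{S3}

Write $U(r,\omega)=ru(r\omega)$ for $\omega\in S^2$, and
$$\rho_0(r)=\int_{S^2}|U|^2,\qquad j_0(r)=\int_{S^2}\im(\bar U\partial_rU),\qquad k_0(r)=\int_{S^2}|\partial_rU|^2.$$
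Fix $\eta\in C_c^\infty(\R)$ with $\int\eta=1$, positive on $(1,11)$ and zero elsewhere. Define $\rho(R)=\int_0^\infty\eta(R-r)\rho_0(r)\,dr$, and define $j$ and $k$ in the same way. These functions vanish for $R\le1$. In this section, primes on functions of $R$ or $r$ denote derivatives in that variable. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
j^2+\tfrac14\rho'^2\le\rho k .
\end{equation}
For $0<\delta<1$ put $f(R)=\delta+\int_0^R\rho$. Then $m(R-2)\lesssim f(R)$ and $m(R-11)\le f(R)-\delta\le m(R)$.

The goal of the section is to estimate $\cM$ and
$$\cG_{\kappa,L}=\int\Big(1+\frac{|x|}L\Big)^{-2}m(|x|+7)^\kappa\Big(\Big|\nabla u+\frac{xu}{|x|^2}\Big|^2+|u|^{2\sigma_1+2}\Big)dx$$
in terms of the trapping term $\cT_\kappa=\int_\Omega\jb x^{-5}m(|x|+12)^\kappa|u|^2\,dx$.

\begin{prop}\label{PM}
Under Assumption \ref{A1}, for all $\eps>0$, $L\ge1$ and $T$ in the lifespan,
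\begin{gather}
\int_0^T\cM\le C\Gamma_T+C\int_0^T\cT_\sigma+\eps\int_0^T\cD+C_\eps,\label{M1}\\
\int_0^T\Big(\cG_{1,L}+\int\min(R,L)\rho'^2\,dR\Big)\lesssim L\Gamma_T+\int_0^T\cM.\label{M2}
\end{gather}
\end{prop}

We use two families of weights $W(R,f)$:
\begin{align}
W&=\frac{LR}{L+R}f^\kappa&&\text{for }\tfrac12<\kappa\le1,\ L\ge1,\label{W1}\\
W&=\frac{Rf^\kappa}{1+Rf^\kappa}&&\text{for }0<\kappa\le\tfrac12,\ L=1.\label{W2}
\end{align}
They are always evaluated at $f=f(R)$, and subscripts denote partial derivatives. Since $f\lesssim1$, both satisfy, for $R\ge1$,
\begin{equation}\label{Wb}
\frac{Rf^\kappa}{1+R/L}\lesssim W\le\min(L,Rf^\kappa),\qquad W_R\gtrsim\frac{f^\kappa}{(1+R/L)^2},\qquad W_f\gtrsim\frac{Rf^{\kappa-1}}{(1+R/L)^2}.
\end{equation}
Let $G=W_R+W_f\rho\ge0$ be the total derivative of $W$. We set $\rho'^2/\rho=0$ where $\rho=0$.

\begin{lem}\label{pos}
There is $c=c(\kappa)>0$ such that
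$$Q:=\int\Big(G\frac{\rho'^2}\rho+G'\rho'\Big)dR\ge c\int\Big(W_R\frac{\rho'^2}\rho+W_f\rho'^2\Big)dR.$$
\end{lem}

\begin{proof}
We add to the integrand derivatives of functions that vanish at $R=1$ and at infinity.

\emph{$\triangleright$ The weight \eqref{W1}.} Adding $(W_{RR}\rho-W_{Rf}\rho^2+W_{ff}\rho^3)'$ gives
$$Q=\int\Big(W_R\frac{\rho'^2}\rho+2W_{RR}\rho'+W_{RRR}\rho\Big)+\int\big(2W_f\rho'^2+4W_{ff}\rho^2\rho'+W_{fff}\rho^4\big).$$
Here $W_{RR}^2=\frac23W_RW_{RRR}$ and $W_{ff}^2=\frac{1-\kappa}{2-\kappa}W_fW_{fff}\le\frac13W_fW_{fff}$, with $W_{RRR},W_{fff}\ge0$. Completing the squares, the two integrands are at least $\frac13W_R\rho'^2/\rho$ and $\frac23W_f\rho'^2$.

\emph{$\triangleright$ The weight \eqref{W2}.} Where $\rho>0$, put
$$s=1-2W,\quad\mu=W(1-W),\quad\gamma=1-s\kappa,\quad\nu=\frac1R,\quad y=\frac\rho f,\quad\xi=\frac{\rho'}\rho,\quad n=(1-s)\nu.$$
Then $|s|\le1$, $\frac12\le\gamma\le\frac32$, $W_R=\mu\nu$, $W_f\rho=\kappa\mu y$, and
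$$\mu'=s\mu(\nu+\kappa y),\qquad s'=-\tfrac12(1-s^2)(\nu+\kappa y),\qquad y'=y(\xi-y).$$
The integrand of $Q$ is therefore
$$\mu\rho\big[(\nu+2\kappa y)\xi^2+\big((s-1)\nu^2+2s\kappa\nu y-\kappa\gamma y^2\big)\xi\big].$$
Subtract the derivative of $\mu\rho\big[(1-s)\nu^2+\frac\kappa2(1+s)\nu y+\frac\kappa3\gamma y^2\big]$. Collecting terms, we find
\begin{gather*}
Q=\int\mu\rho\Big[\nu(\xi-n)^2+2\kappa y\Big(\xi-\frac{\gamma y}2-\frac n4\Big)^2+\frac12\nu n^2+\kappa y\,\Pi\Big]dR,\\
\Pi=\frac{1-\kappa^2}6y^2+\Big(\frac23\gamma s+\frac\kappa{12}(1-s^2)\Big)\nu y+\frac{(1-s)(1-5s)}8\nu^2.
\end{gather*}
We claim that
\begin{equation}\label{cubicform}
\tfrac12\nu n^2+\kappa y\Pi\gtrsim\nu n^2+y^3.
\end{equation}
If $s\ge0$, then $1-5s\ge-4s$. Hence
$$y\Pi\ge\tfrac18y^3+s\nu\big(\tfrac13y^2-\tfrac12ny\big)\ge\tfrac18y^3-\tfrac3{16}\nu n^2,$$
which gives \eqref{cubicform}. If $s=-\theta<0$, then $(1+\theta)(1+5\theta)\ge12\theta^2$. Hence
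$$\Pi\ge\tfrac18y^2-\theta\nu y+\tfrac32\theta^2\nu^2=\tfrac18(y-2\theta\nu)(y-6\theta\nu).$$
This is negative only for $2\theta\nu<y<6\theta\nu$, where it is at least $-\frac12\theta^2\nu^2$. So $\kappa y\Pi\ge-\frac32\theta^3\nu^3\ge-\frac38\nu n^2$. In addition $\Pi\ge y^2/32$ if $y\ge12\nu$, while $y^3\lesssim\nu n^2$ otherwise. This proves \eqref{cubicform}.

Finally $yn^2\le y^3+2\nu n^2$, so the bracket in $Q$ is at least $c(\nu+\kappa y)\xi^2$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PM}]
Define
$$I(t)=\int Wj\,dR=\int w(t,|x|)\im(\bar u\partial_ru)\,dx,\qquad w(t,r)=\int W\,\eta(R-r)\,dR.$$
Then $0\le w\le L$, $w'\ge0$, $w+w'\lesssim\jb r(m(r+11)+\delta)^\kappa$, and $|I|\lesssim LA_T$. We use \eqref{mor} with the radial weight $\chi'=w$, and add the contribution of $\partial_tw$.

\emph{$\triangleright$ The linear terms.} We have $\Delta^2\chi=w'''+4w''/r-8\pi w(0)\delta_{x=0}$. After an integration by parts in $r$, the first two terms of \eqref{mor} are thus at least
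$$\int_0^\infty\big(2w'k_0-\tfrac12w'''\rho_0\big)dr+\int\frac{2w}r|\nabla^\perp u|^2dx=\int\big(2Gk+\tfrac12G'\rho'\big)dR+\int\frac{2w}r|\nabla^\perp u|^2dx,$$
where $\nabla^\perp$ is the angular gradient. The local mass law reads $\partial_tf=-2j-2\tilde D$, where
$$\tilde D(R)=\int\varphi(R-|x|)\,b|u|^2dx\le D,\qquad\varphi(s)=\int_{-\infty}^s\eta .$$
Hence $\partial_tw$ contributes $-2\int W_f(j^2+\tilde Dj)\,dR$. By \eqref{CS} and Lemma \ref{pos},
$$\int\big(2Gk-2W_fj^2+\tfrac12G'\rho'\big)\ge2\int W_R\Big(k-\frac{\rho'^2}{4\rho}\Big)+\frac Q2\gtrsim\int\big(W_Rk+W_f\rho'^2\big).$$

\emph{$\triangleright$ The potential.} We have $\Delta\chi=w'+2w/r$, and $V$ and $x\cdot\nabla V$ are bounded. By Young's inequality, the third and fourth terms of \eqref{mor} are at least
$$c\int\frac wr|u|^{2\sigma_1+2}-C\int\big(w(\partial_rV)_++\sigma_3\Delta\chi\,V_-\big)|u|^2.$$
Fix a small $r_0\le1$. For $r\le r_0$ we have $w(r)\le w(0)+Cr(m(12)+\delta)^\kappa$. So the second integral is at most $C\cT_\kappa+O(\delta^\kappa)$, with constants depending on $r_0$, apart from a fixed multiple of $w(0)\int_{B_{r_0}}|u|^2/|x|$. By Hardy's inequality for $U$, the monotonicity of $w$, and $W\lesssim W_R$ for $R\le12$,
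$$w(0)\int_{B_{r_0}}\frac{|u|^2}{|x|}\le4r_0\int_0^1wk_0\,dr\lesssim r_0\int W_Rk\,dR.$$
This term is absorbed if $r_0$ is small.

\emph{$\triangleright$ The damping.} The last term of \eqref{mor} is $O(L(D\cD)^{1/2})$. It remains to bound $\int W_f\tilde D|j|$. For the weight \eqref{W1}, we have $\int k\,dR\le\|\nabla u\|_2^2$ and $\kappa>1/2$, so
$$\int W_f\tilde D|j|\le LD\Big(\int f^{2\kappa-2}\rho\,dR\Big)^{1/2}\|\nabla u\|_2\lesssim LA_TD.$$

We only use the weight \eqref{W2} with $\kappa=\sigma\le1/2$. It satisfies $W_f^2/W_R\le f^{-\sigma-2}$. Thus $\int W_f\tilde D|j|$ is at most a small multiple of $\int W_Rk$ plus $C\int f^{-\sigma-2}\tilde D^2\rho\,dR$. Let
$$\alpha=\frac\sigma{3\sigma+2},\qquad h=\int a^{\frac1{\sigma+1}}|u|^2,\qquad S=\big\|\sqrt a\,|u|^{\sigma+1}\big\|_6^2.$$
H\"older's inequality gives $\tilde D\lesssim\min(f,h)^{1-\alpha}S^{3\alpha}$. Since $1-\sigma-2\alpha=(\sigma+1)(1-6\alpha)>0$, the change of variables $df=\rho\,dR$ yields
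$$\int f^{-\sigma-2}\tilde D^2\rho\,dR\lesssim h^{(\sigma+1)(1-6\alpha)}S^{6\alpha}\le\eps S+C_\eps h^{\sigma+1}.$$
As $a\ge0$, Taylor's formula and Assumption \ref{A1} give $|\nabla a|^2\lesssim\jb x^{-6}a$. So $S\lesssim\cD+\cM$, by the Sobolev inequality and Lemma \ref{local}. Splitting $h$ at $|x|=r_1$ gives $h^{\sigma+1}\le C_{r_1}D+Cr_1^{-2}\cM$. Hence, for every $\eps>0$, the last display is at most $\mathcal R:=\eps(\cD+\cM)+C_\eps D$. For the weight \eqref{W1} we set $\mathcal R=0$.

\emph{$\triangleright$ Conclusion.} Restrict the integrals against $\eta(R-r)$ to $r+9\le R\le r+10$, where $f(R)\gtrsim m(r+7)$. By \eqref{Wb}, the positive terms found above then dominate $\cG_{\kappa,L}$. Integrating in time,
\begin{equation}\label{M3}
\int_0^T\Big(\cG_{\kappa,L}+\int W_f\rho'^2dR\Big)\lesssim L\Gamma_T+\int_0^T(\cT_\kappa+\mathcal R)+T\delta^\kappa .
\end{equation}
For $\kappa=1$ we have $W_f\ge\frac12\min(R,L)$, and a dyadic decomposition gives $\cT_1\lesssim\cM$. Letting $\delta\to0$ proves \eqref{M2}.

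Now take $\kappa=\sigma$ and $L=1$. Since $f$ is nondecreasing and $\sigma\le1$,
$$(f(R)-\delta)^2\le R^3\int_1^R\rho'^2\lesssim R^4f(R)^{1-\sigma}\int W_f\rho'^2 .$$
As $\delta\to0$, the left side of \eqref{M3} therefore controls the time integral of $\sup_{r\ge1}r^{-4}m(r)^{\sigma+1}$. This supremum dominates $\sum\jb z^{-5}g_z^{\sigma+1}$. To recover the rest of $\cM$ from $\cG_{\sigma,1}$, note that $g_z\le m(|x|+7)$ for $x\in Q_z$. The term $xu/|x|^2$ is bounded by $|u|$ outside $B_1$. If $Q_z$ meets $B_1$, then $g_z\le m(7)$, and we use
$$\int_{B_1}\frac{|u|^2}{|x|^2}\le4\int_{B_1}\Big|\partial_ru+\frac ur\Big|^2.$$
So $\int_0^T\cM\lesssim\Gamma_T+\int_0^T(\cT_\sigma+\mathcal R)$. Absorbing $\eps\cM$ gives \eqref{M1}.
\end{proof}

\section{Uniform bound on the energy and local decay}\label{S4}

The next estimate does not use any control condition.

\begin{prop}\label{PE}
Under Assumption \ref{A1}, there is $R_0\ge1$ such that, with $H=\int_{\Omega\cap B_{R_0}}|u|^2$,
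\begin{equation}\label{star}
A_T^2+\int_0^T(\cD+\cM)\,dt\lesssim1+\int_0^TH^{\sigma+1}dt
\end{equation}
for all $T$ in the lifespan.
\end{prop}

\begin{proof}
Since $\sigma_3<\sigma_1$, we have $\|u\|_{H^1}^2\lesssim E+C$ and $|u|^{2\sigma_1+2}+V|u|^{2\sigma_3+2}\ge-C|u|^2$. By \eqref{en} and Lemma \ref{local} with $\kappa=\sigma$,
$$A_T^2+\int_0^T\cD\lesssim1+\int_0^T\!\!\int\jb x^{-6}|u|^p\lesssim\Gamma_T+\int_0^T\cM .$$
Hence $\Gamma_T^2\lesssim1+\int_0^T\cM$. Inserting this in \eqref{M1}, with $\eps$ small, gives $\int_0^T\cM\lesssim1+\int_0^T\cT_\sigma$. Finally,
$$\cT_\sigma\le CR_0^{-1}\cM+m(R_0+12)^\sigma H\le C'R_0^{-1}\cM+C_{R_0}H^{\sigma+1},$$
and we choose $R_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
As $H\lesssim1$, we get $A_T^2\lesssim1+T$, so the solution is global. Under Assumption \ref{A2}, the measure of $\Omega_\tau=\Omega\cap B_{R_0}\cap\{a<\tau\}$ tends to $0$ with $\tau$. By the H\"older and Sobolev inequalities,
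$$H^{\sigma+1}\le C_\tau D+C\sum_{|z|\le R_0+1}g_z^\sigma|\Omega_\tau|^{2/3}e_z\le C_\tau D+C|\Omega_\tau|^{2/3}\cM .$$
For small $\tau$, \eqref{star} and the mass law now give
\begin{equation}\label{good}
\sup_{t\ge0}\|u(t)\|_{H^1}^2+\int_0^\infty(\cD+\cM)\,dt<\infty.
\end{equation}
This proves the theorem.
\end{proof}

\begin{lem}\label{decay}
If \eqref{good} holds, then $\|u(t)\|_q\to0$ for $2<q<6$, and $\|u(t)\|_{H^1}$ converges as $t\to\infty$.
\end{lem}

\begin{proof}
We have $\|\rho\|_\infty^3\lesssim\|\rho\|_1\|\rho'\|_2^2$, which is integrable in time by \eqref{M2}. By the local mass law, $\|\rho\|_\infty$ is Lipschitz in time. So it tends to $0$, and so does $\sup_zg_z\lesssim\|\rho\|_\infty$. The first claim follows from $\|u\|_{10/3}^{10/3}\lesssim\sup_zg_z^{2/3}\|u\|_{H^1}^2$ and interpolation.

By \eqref{en} and Lemma \ref{local}, $E'$ is bounded above by an integrable function. As $E$ is bounded below, it converges. The last two terms of $E$ tend to $0$ and the mass converges, which gives the second claim.
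\end{proof}

\section{Scattering}\label{S5}

Theorem \ref{T2} follows from \eqref{good} and the next proposition.

\begin{prop}\label{PS}
Suppose that Assumption \ref{A1} and \eqref{good} hold, and that $\sigma_1>2/3$. Then $u$ scatters.
\end{prop}

Suppose that $v\in C_tL^2$ solves $i\partial_tv+\Delta v=F$, and let $y(t)=e^{-it\Delta}v(t)$. For $t_0\le s\le t$, Duhamel's formula and the dispersive estimate give
\begin{equation}\label{DD}
|\langle y(t)-y(s),y(s)-y(t_0)\rangle|\lesssim\int_{t_0}^s\int_s^t\frac{\|F(\tau)\|_1\|F(\tau')\|_1}{(\tau'-\tau)^{3/2}}\,d\tau'd\tau .
\end{equation}

\begin{lem}\label{jump}
Let $1\le q<4$. If $\|v\|_{L^\infty_tL^2}+\|F\|_{L^q_tL^1}+\|F\|_{L^\infty_tL^1}\le A$ on a compact interval $[t_0,T]$, then $\|v\|_{L^{28/3}_tL^{7/3}}\le C(A,q)$ on that interval.
\end{lem}

\begin{proof}
Constants here depend on $A$ and $q$. In \eqref{DD}, the integral of $(\tau'-\tau)^{-3/2}\|F(\tau)\|_1$ over $\tau\le s$ is at most
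$$C\min\big((\tau'-s)^{-1/2},(\tau'-s)^{-1/2-1/q}\big),$$
which belongs to $L^{4/3}(d\tau')$. So the bounded function $\beta(t)=\|y(t)-y(t_0)\|_2^2$ satisfies
$$\beta(t)-\beta(s)\ge\|y(t)-y(s)\|_2^2-C_1\|F\|_{L^4((s,t);L^1)} .$$
Given $\eps\le1$, let $s_0=t_0$. Let $s_{i+1}$ be the first time $t>s_i$ at which
$$\|y(t)-y(s_i)\|_2=\eps\qquad\text{or}\qquad C_1\|F\|_{L^4((s_i,t);L^1)}=\eps^2/2.$$
There are $O(\eps^{-8})$ steps of the second kind, and each lowers $\beta$ by at most $\eps^2/2$. Each step of the first kind raises $\beta$ by at least $\eps^2/2$. So there are $O(\eps^{-8})$ steps in all.

Let $y_l$ be the resulting step function for $\eps=2^{-l}$. Then $y_{l+1}-y_l$ has $O(2^{8l})$ steps, each of norm at most $2^{1-l}$. The pair $(28/3,7/3)$ is admissible, so
$$\|e^{it\Delta}(y_{l+1}-y_l)\|_{L^{28/3}_tL^{7/3}}\lesssim2^{-l}\,2^{8l\cdot3/28}=2^{-l/7}.$$
The function $y_0$ has $O(1)$ steps, and we sum over $l$.
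\end{proof}

\begin{proof}[Proof of Proposition \ref{PS}]
Write the equation as $i\partial_tu+\Delta u=F=V_0u+F_1$, where $V_0=V$ if $\sigma_3=0$ and $V_0=0$ otherwise. Since $\sigma_2,\sigma_3\le\sigma_1$, for every $\vartheta>0$ we have
\begin{equation}\label{F1}
|F_1|+|\nabla F_1|\le\big(\vartheta\jb x^{-6}+C_\vartheta|u|^{2\sigma_1}\big)(|u|+|\nabla u|).
\end{equation}
As $2<3\sigma_1<6$, Lemma \ref{decay} gives $\||u|^{2\sigma_1}\|_*\to0$ if $\eps_0$ is small. Put
$$Z=\|u\|_X+\|\nabla u\|_X,\qquad\zeta=\|\jb x^{-3}u\|_2,\qquad\zeta_1=\zeta+\|\jb x^{-3}\nabla u\|_2\lesssim Z.$$
We have $\zeta^p\lesssim\cM$, so $\zeta\in L^p_t$. We work on $(t_0,\infty)$ with $t_0$ large, and $o(1)$ refers to $t_0\to\infty$.

\emph{$\triangleright$ Step 1: $Z\in L^2+L^p$ and $\zeta_1\in L^p$.} Let $Z_0$ be the quantity $Z$ for $e^{i(t-t_0)\Delta}u(t_0)$. It is in $L^2$ by the endpoint Strichartz estimate. By \eqref{disp} and \eqref{F1}, $\|F_1\|_Y+\|\nabla F_1\|_Y\le o(1)Z$. The norms of $V_0u$ and $\nabla(V_0u)$ in $L^1\cap L^2\subset Y$ are $O(\zeta_1)$. Duhamel's formula gives
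$$Z\le Z_0+o(1)K*Z+CK*\zeta_1.$$
To estimate $\zeta_1$ we treat $V_0u$ differently. For time differences $t\le\tau$ we use that $e^{it\Delta}$ is unitary on $H^1$. For $t\ge\tau$, the explicit kernel gives
$$|e^{it\Delta}(V_0u)|+|\nabla e^{it\Delta}(V_0u)|\le C_\tau t^{-3/2}\jb x\,\|\jb\cdot V_0u\|_1\le C_\tau K(t)\jb x\,\zeta.$$
Therefore
$$\zeta_1\le CZ_0+o(1)K*Z+C\mathbf 1_{[0,\tau]}*\zeta_1+C_\tau K*\zeta.$$
Take norms in $(L^2+L^p)(t_0,T)$, where they are finite by the local theory. Choosing first $\tau$ small and then $t_0$ large, we obtain bounds independent of $T$. Since $\zeta_1$ is bounded, it belongs to $L^p$.

\emph{$\triangleright$ Step 2: the function $\phi=\|F\|_1+\|\nabla F\|_1$ belongs to $L^2+L^4$.} By \eqref{F1},
$$\phi\lesssim\zeta_1+\big\||u|^{2\sigma_1}(|u|+|\nabla u|)\big\|_1.$$
If $\sigma_1\ge1$, then $|u|^{2\sigma_1}$ is bounded in $Y$. So $\phi\lesssim Z$, and we are done because $2<p\le4$.

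Let $\sigma_1<1$. Then $p<4$, and $\phi$ is bounded because $2<4\sigma_1<6$. Choose $q\in[p,4)$ with $28/(3q)<2\sigma_1+1$, which is possible since $\sigma_1>2/3$. The norm $\|u\|_{7\sigma_1/2}$ tends to $0$ and is bounded by $C\|u\|_{W^{1,7/3}}$. Hence
$$\phi\lesssim\zeta_1+\|u\|_{7\sigma_1/2}^{2\sigma_1}\|u\|_{W^{1,7/3}}\le\zeta_1+o(1)\|u\|_{W^{1,7/3}}^{28/(3q)}.$$
As long as $\|\phi\|_{L^q(t_0,T)}\le1$, Lemma \ref{jump} applied to $u$ and $\nabla u$ gives $\|\phi\|_{L^q(t_0,T)}=o(1)$. By continuity in $T$, we get $\phi\in L^q\cap L^\infty\subset L^4$.

\emph{$\triangleright$ Step 3: convergence.} Fix $t_0$. By Step 2, $\int_{t_0}^S\phi^2=o(S^{1/2})$ as $S\to\infty$. Summing dyadically,
$$\int_{t_0}^S\phi=o(S^{3/4}),\qquad\int_S^\infty\tau^{-3/2}\phi\,d\tau=o(S^{-3/4}).$$
Testing against Schwartz functions, we see that $y(t)=e^{-it\Delta}u(t)$ has a weak limit $u_+$ in $H^1$. Apply \eqref{DD} to $u$ and $\nabla u$, and let $t\to\infty$. Since $\langle y(s)-u_+,y(t_0)-u_+\rangle_{H^1}\to0$, we obtain
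$$\|y(s)-u_+\|_{H^1}^2\lesssim o(1)+\int_{t_0}^s\int_s^\infty\frac{\phi(\tau)\phi(\tau')}{(\tau'-\tau)^{3/2}}\,d\tau'd\tau\qquad(s\to\infty).$$
The average of the double integral over $s\in[S,2S]$ is bounded by a multiple of
$$\frac1S\iint_{t_0<\tau<\tau'<4S}\frac{\phi(\tau)\phi(\tau')}{(\tau'-\tau)^{1/2}}+\int_{t_0}^{2S}\phi\int_{4S}^\infty\tau^{-3/2}\phi .$$
The first term is $O(S^{-1/2}\int_{t_0}^{4S}\phi^2)$ by Young's inequality, so both terms tend to $0$. Thus $y\to u_+$ strongly along a sequence of times. By Lemma \ref{decay}, $\|y(t)\|_{H^1}$ converges, and its limit must be $\|u_+\|_{H^1}$. Together with weak convergence, this gives $y(t)\to u_+$ in $H^1$.
\end{proof}

\section{The cubic equation without control}\label{S6}

In this section $\sigma_1=1$, $\sigma_3=0$, $\eps_0=1/100$, and Assumption \ref{A1} holds. We write
$$F_0(v)=Vv+|v|^2v,\qquad\cK F(t)=-i\int_{-\infty}^te^{i(t-s)\Delta}F(s)\,ds.$$
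By \eqref{disp}, $\cK$ is bounded from $L^\infty(\R;Y)$ to $L^\infty(\R;X)$. The undamped equation $i\partial_tv+\Delta v=F_0(v)$ has global solutions, which are bounded in $H^1$ by conservation of mass and energy.

\subsection{Solutions without incoming radiation}

\begin{prop}\label{rigid}
Let $v\in C(\R;H^1)$ solve the undamped equation and satisfy $v=\cK F_0(v)$. If $v$ vanishes on $\R\times\omega$ for a nonempty open set $\omega$, then $v=0$.
\end{prop}

\begin{proof}
\emph{$\triangleright$ Step 1: localization.} We claim that $\sup_t\|v(t)\|_{L^q(|x|>r)}\to0$ as $r\to\infty$, for $2<q<6$. Otherwise, by the inequality used in Lemma \ref{decay}, there are $t_n$ and $|x_n|\to\infty$ with $\|v(t_n)\|_{L^2(B(x_n,1))}\gtrsim1$. A subsequence of $v(t_n+\cdot,x_n+\cdot)$ converges in $C_{\rm loc}(\R;L^2_{\rm loc})$ to a nonzero solution $\tilde v\in L^\infty_tH^1$ of the cubic equation without potential. By dominated convergence against test functions, $\tilde v=\cK(|\tilde v|^2\tilde v)$. It follows that $e^{-is\Delta}\tilde v(s)\to0$ in $X$ as $s\to-\infty$. By \cite{GV}, $e^{-is\Delta}\tilde v(s)$ converges in $H^1$. So $\tilde v$ has zero mass, a contradiction.

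\emph{$\triangleright$ Step 2: a gain at high time frequencies.} Let $\theta=1.05$. Let $S_\Lambda$ be the Fourier multiplier in time with symbol $\psi(\cdot/\Lambda)$, where $\psi\in C_c^\infty(-\theta,\theta)$ equals $1$ near $[-1,1]$. It is the convolution with an approximate identity of fixed $L^1$ norm. So the functions $S_\Lambda v$ are bounded in $L^\infty_tH^1$ and localized as in Step 1, uniformly in $\Lambda$.

Given a small $\vartheta>0$, choose a ball $B$ such that $U=|V|+3|S_{\Lambda_0}v|^2$ satisfies $\sup_t\|\mathbf 1_{B^c}U\|_*\le\vartheta^2$ for every $\Lambda_0>0$. Equip $L^\infty_tX$ with the equivalent norm
$$\|w\|_\sharp=\|\mathbf 1_Bw\|_{L^\infty_tX}+\vartheta\|w\|_{L^\infty_tX}.$$
If $|F|\le U|w|$, then \eqref{disp} gives
$$\|F\|_{L^\infty_tY}\le C\|w\|_\sharp,\qquad\|\mathbf 1_{B^c}F\|_{L^\infty_tY}\le C\vartheta\|w\|_\sharp,$$
with $C$ independent of $\vartheta$ and $B$. The kernel $t\mapsto\mathbf 1_Be^{it\Delta}\mathbf 1_B$ is norm continuous and integrable on $(0,\infty)$, with values in $\mathcal L(Y,X)$. Hence $\mathbf 1_B(1-S_\Lambda)\cK\mathbf 1_B\to0$ in operator norm as $\Lambda\to\infty$. Fixing $\vartheta$ small, we find $\Lambda_*$ independent of $\Lambda_0$ such that
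\begin{equation}\label{gain}
|F|\le U|w|,\quad\Lambda\ge\Lambda_*\quad\Longrightarrow\quad\|(1-S_{\Lambda/2})\cK F\|_\sharp\le\tfrac15\|w\|_\sharp .
\end{equation}

\emph{$\triangleright$ Step 3: decay of the time spectrum.} Call a function \emph{$\Lambda$-limited} if its Fourier transform in time is supported in $[-\Lambda,\Lambda]$. This property is preserved by $\cK$. Let $d(\Lambda)$ be the $\sharp$-distance from $v$ to the $\Lambda$-limited functions. Then $\|v-S_\Lambda v\|_\sharp\lesssim d(\Lambda)$. Since $v$ is Lipschitz in $H^{-1}$ and bounded in $H^1$, it is uniformly continuous in $X$, so $d(\Lambda)\to0$.

Let $\cN$ be the symmetric real-trilinear form with $\cN(v,v,v)=|v|^2v$, and let $\alpha=0.85$. For $g$ and $h$ in a bounded subset of $H^1$,
\begin{equation}\label{tri}
\|\cN(g,h,w)\|_Y\lesssim\|gh\|_*\|w\|_X\lesssim\|g\|_5\|w\|_X\lesssim\|g\|_X^\alpha\|w\|_X .
\end{equation}
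In the second inequality $h$ is placed in $L^q$ with $|1/q-7/15|\le1/50$. In the third we interpolate between $L^2$ and $L^{r_\pm}$, using $(\frac12-\frac15)/(\frac12-\frac1{r_\pm})>\alpha$.

Take $\Lambda_0\ge\Lambda_*$, and put $\Lambda_l=\theta^l\Lambda_0$, $v_l=S_{\Lambda_l}v$ and $v_{-1}=0$. For $\Lambda\ge4\Lambda_0$, let $J\ge0$ be the largest integer with $3\Lambda_{J+1}\le\Lambda$. Expanding $v=v_J+(v-v_J)$ and telescoping, we get
$$F_0(v)=Vv+3\sum_{l=0}^J\cN(v_l-v_{l-1},v_l+v_{l-1},v)+\cN(v-v_J,v+2v_J,v-v_J)-2\cN(v_J,v_J,v_J).$$
The last term is $\Lambda$-limited. In the $l$-th term of the sum, we may subtract any $(\Lambda-2\Lambda_{l+1})$-limited function from the third argument, at the cost of a $\Lambda$-limited error. We group $Vv$ with the term $l=0$ and apply \eqref{gain} to it. For the other terms we use \eqref{tri}. Since $v=\cK F_0(v)$, we obtain
$$d(\Lambda)\le\tfrac15d(\Lambda-2\Lambda_1)+C\sum_{l=1}^Jd(\Lambda_{l-1})^\alpha d(\Lambda-2\Lambda_{l+1})+Cd(\Lambda_J)^{1+\alpha},$$
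with $C$ independent of $\Lambda_0$. We claim that, for $\Lambda_0$ large and $d_0=e^2d(\Lambda_0)$,
\begin{equation}\label{gev}
d(\lambda\Lambda_0)\le d_0e^{-\sqrt\lambda}\qquad(\lambda\ge1).
\end{equation}
This is clear for $\lambda\le4$. For $\lambda>4$, all the arguments on the right of the recursive inequality lie in $[\Lambda_0,(\lambda-2)\Lambda_0]$, so we may argue by induction. We have $\sqrt\lambda-\sqrt{\lambda-2\mu}\le(\sqrt3-1)\sqrt\mu$ for $\lambda\ge3\mu$, and $\theta^J>\lambda/(3\theta^2)$. Since $1+\alpha>\sqrt3\,\theta$, it follows that
$$\frac{d(\lambda\Lambda_0)}{d_0e^{-\sqrt\lambda}}\le\frac15e^{(\sqrt3-1)\sqrt\theta}+Cd_0^\alpha\sum_{l\ge1}e^{-(\alpha/\theta-\sqrt3+1)\theta^{(l+1)/2}}+Cd_0^\alpha .$$
The first term is less than $1/2$. The series converges because $\alpha/\theta>\sqrt3-1$. So the right side is at most $1$ once $d_0$ is small, which proves \eqref{gev}.

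\emph{$\triangleright$ Step 4: unique continuation.} By \eqref{gev} and Bernstein's inequality,
$$\|\partial_t^kv\|_{L^\infty_tX}\lesssim\sum_{l\ge0}(C\Lambda_l)^ke^{-\theta^{(l-1)/2}}\le C_1^{k+1}(k!)^2.$$
So $v$ is Gevrey 2 with values in $L^{r_-}_{\rm loc}$. Then $\Delta v=F_0(v)-i\partial_tv$ is Gevrey 2 with values in $L^{r_-/3}_{\rm loc}$. As $r_-/3>3/2$, interior elliptic estimates show that $v$, and hence $V+|v|^2$, is Gevrey 2 with values in $L^\infty_{\rm loc}$. Theorem \ref{UC} gives $v=0$.
\end{proof}

\subsection{Bilinear estimates}
Let $R_0$ be as in Proposition \ref{PE}, and set $N=N_T=\int_0^Tm(R_0)^{\sigma+1}dt$.

\begin{lem}\label{Theta}
Suppose that $N\ge1$, and let $L=N^{1/2}$. Then
$$\Theta:=\cM+\cG_{1,L}+ND+\int\min(\jb x,L)^{1/4}|u|^4dx\qquad\text{satisfies}\qquad\int_0^T\Theta\,dt\lesssim N.$$
\end{lem}

\begin{proof}
By \eqref{star}, $\Gamma_T\lesssim L$ and $\int_0^T\cM\lesssim N$. So the left side of \eqref{M2} is $O(N)$, and only the last term of $\Theta$ remains.

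We use a two-particle weight that is independent of $x$ when $|x|\ll|y|$. Let $\lambda_1,\dots,\lambda_4$ be independent random variables with mean $1$ and a common smooth density supported in $[0.99,1.01]$. Define the regularized maximum
$$\Phi(x,y)=\mathbb E\max\Big(\lambda_1\big(|x+y|+\tfrac1{10}|x-y|\big),\ \tfrac32\lambda_2|x|,\ \tfrac32\lambda_3|y|,\ \lambda_4\Big).$$
It is symmetric, convex and Lipschitz. An entry plays no role at points where it is less than $0.98$ times the largest one (without the factors $\lambda_i$). This gives the following properties.
\begin{itemize}
\item $\Phi$ is smooth off the diagonal, constant near $0$, and homogeneous of degree one far from $0$.
\item $\nabla_x\Phi=0$ for $|x|\le c\max(|y|,1)$.
\item In a conic neighborhood of the diagonal, $\Phi=h(|x+y|+\frac1{10}|x-y|)$, where $h$ is smooth, nondecreasing, and $h(s)=s$ for $s\ge1.1$.
\end{itemize}
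For $R\ge1$ let $\Phi_R=R\Phi(\cdot/R)$, and write $\varrho=|x|+|y|$. Then
$$-\Delta^2\Phi_R\ge\tfrac{16\pi}5\mathbf 1_{|x|\ge R}\,\delta_{x=y}-C\varrho^{-3}\mathbf 1_{\varrho\ge cR}-CR^{-2}|x-y|^{-1}\mathbf 1_{\varrho\le CR},$$
and $|\nabla_x\Phi_R||\nabla V(x)|\lesssim\varrho^{-3}\mathbf 1_{\varrho\ge cR}$. Put $\tau_R=\int_{cR/2}^\infty m(r)^2r^{-4}dr$. Then $\iint_{\varrho\ge cR}\varrho^{-3}|\Psi|^2\lesssim\tau_R$. By the Hardy--Littlewood--Sobolev and H\"older inequalities,
$$R^{-2}\iint_{\varrho\le CR}\frac{|\Psi|^2}{|x-y|}\lesssim R^{-2}m(CR)^{4/3}\|u\|_{L^4(B_{CR})}^{4/3}\lesssim\tau_R^{2/3}\|u\|_{L^4(B_{CR})}^{4/3}.$$
The damping terms in \eqref{mor2} are $O((D\cD)^{1/2}+A_TD)$, and $P\ge0$. By convexity of $\Phi_R$, we get
\begin{equation}\label{ext}
\int_0^T\!\!\int_{|x|\ge R}|u|^4\lesssim\Gamma_T+\int_0^T\Big(\tau_R+\tau_R^{2/3}\|u\|_{L^4(B_{CR})}^{4/3}\Big)dt .
\end{equation}

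To bound $\tau_R$, use $m(r-11)\le\int_0^r(r-s)\rho'(s)\,ds$ and split this integral at $s=R^{1/2}$. Apply the Cauchy--Schwarz inequality to the first part, and Hardy's inequality twice to the second. For $R\le L$ this gives
$$\tau_R\lesssim R^{-1/2}\|\rho'\|_2^2+\int_{R^{1/2}}^\infty\rho'^2\lesssim R^{-1/2}\int\min(s,L)\rho'(s)^2ds .$$
Hence $\int_0^T\tau_R\lesssim R^{-1/2}N$. Lemma \ref{local} with $\kappa=1$, together with \eqref{ext} for $R=1$, yields $\int_0^T\|u\|_4^4\lesssim N$. Then \eqref{ext} gives $\int_0^T\int_{|x|\ge R}|u|^4\lesssim R^{-1/3}N$ for $1\le R\le L$. We conclude by summing over dyadic $R$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
If $N_T$ is bounded, then \eqref{star} gives \eqref{good}, and Proposition \ref{PS} concludes. We assume that $N_T\to\infty$ and derive a contradiction.

\emph{$\triangleright$ Step 1: choice of times.} Take $T=n$ a large integer, and let $\beta_k=\int_k^{k+1}m(R_0)^{\sigma+1}dt\lesssim1$. For small $c$, the integers $k\in[cN_n,n-cN_n]$ satisfy $\sum\beta_k\ge N_n/2$. On the other hand, Lemma \ref{Theta} gives
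$$\sum_k\int_0^n\jb{t-k}^{-1-3\eps_0}\Theta\,dt\lesssim N_n.$$
So for one of these integers, $k=t_n$, we have $\beta_k>0$ and the $k$-th term is $O(\beta_k)$. Write $\beta_{t_n}=\lambda_n^p$, and let $u_n(t)=u(t_n+t)$ on $[-t_n,n-t_n]$, extended by zero. These intervals exhaust $\R$. A subscript $n$ will denote quantities attached to $u_n$. With the finite measure $d\mu=\jb t^{-1-3\eps_0}dt$,
\begin{equation}\label{sel}
\int\Theta_n\,d\mu\lesssim\lambda_n^p,\qquad\int_0^1\|u_n\|_{L^2(B_{R_0})}^p\,dt=\lambda_n^p .
\end{equation}
We pass to subsequences without comment, and assume that $\lambda_n\to\lambda\in[0,\infty)$.

\emph{$\triangleright$ Step 2: a nonzero limit.} Let $v_n=u_n/\lambda_n$, and let $I$ be a compact interval. By \eqref{sel}, $v_n$ is bounded in $L^p(I;L^2(Q_z))$, and
$$\int_I\|v_n\|_{L^2(Q_z)}^{2\sigma}\|v_n\|_{H^1(Q_z)}^2\,dt\le C_{I,z}.$$
By the equation and H\"older's inequality,
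\begin{equation}\label{lin}
\|(i\partial_t+\Delta-V)v_n\|_{L^1(I\times Q_z)}\le C_{I,z}\big(\lambda_n^{3p/4-1}+\lambda_n^{p-2}N_n^{-1/p'}\big).
\end{equation}
Let $\phi\in C_c^\infty(Q_z)$, and let $J_\eps$ be a spatial mollifier at scale $\eps$. By the first bound, $\|(1-J_\eps)(\phi v_n)\|_{L^p(I;L^2)}^p=O(\eps^2)$ uniformly in $n$. By \eqref{lin}, $J_\eps(\phi v_n)$ is bounded in $W^{1,1}(I;H^1)$ and has fixed compact support, so it is precompact in $L^p(I;L^2)$. Thus $v_n$ converges in $L^p_{\rm loc}(\R;L^2_{\rm loc})$.

The limit is nonzero by \eqref{sel}. It vanishes on $\R\times\{a>0\}$, because $\int_I\int a|v_n|^p\le C_I/N_n$. If $\lambda=0$, then by \eqref{lin} the limit solves the linear equation with potential $V$, which contradicts Theorem \ref{UC}. Hence $\lambda>0$. So $u_n$ converges in $L^p_{\rm loc}(\R;L^2_{\rm loc})$ to a nonzero function $v\in L^\infty_tL^2$ that vanishes on $\R\times\{a>0\}$.

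\emph{$\triangleright$ Step 3: the limit has no incoming radiation.} The last term of $\Theta_n$ bounds $u_n$ in $L^4(d\mu;L^4)$. It also makes its norm in $\{|x|>r\}$ small when $r$ and $n$ are large. Interpolating with the mass, $u_n\to v$ in $L^4(d\mu;L^q)$ for $2<q<4$.

Let $F_n=F_0(u_n)-ib_nu_n$. We have $3r_\pm'<4$. As $a\in L^1\cap L^\infty$, H\"older's inequality gives $\|b_nu_n\|_Y\lesssim D_n^{1/p'}$, and $\int D_n\,d\mu\to0$. Therefore
$$\Delta_n:=\|F_n-F_0(v)\|_Y\longrightarrow0\quad\text{in }L^1(d\mu).$$
It follows that $K*\Delta_n\to0$ in $L^1_{\rm loc}$, and we may assume that it tends to $0$ almost everywhere. Duhamel's formula reads $u_n(t)=e^{i(t+t_n)\Delta}u_0+\cK F_n(t)$, and $\|e^{it\Delta}u_0\|_X\to0$ as $t\to\infty$. Hence $v=\cK F_0(v)$ almost everywhere. Since $K$ is nonincreasing on $(0,\infty)$, we also get, for almost every $s$,
\begin{equation}\label{free}
\sup_{t\ge s}\|e^{i(t-s)\Delta}(u_n(s)-v(s))\|_X\le o(1)+C(K*\Delta_n)(s)\longrightarrow0 .
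\end{equation}

\emph{$\triangleright$ Step 4: the limit has finite energy.} For almost every $s$, we have $u_n(s)\to v(s)$ in $L^2_{\rm loc}$ and, by Fatou's lemma, $\liminf\Theta_n(s)<\infty$. Fix such an $s$. The bound on $\cM_n(s)$ shows that, for each $z$, either $v(s)=0$ on $Q_z$ or $v(s)\in H^1(Q_z)$. So $v(s)\in H^1_{\rm loc}$.

If $v(s)\ne0$, then $m_n(s,r)$ is bounded below for some $r\ge1$ and all large $n$. As $L=N_n^{1/2}\to\infty$, the bound on $\cG_{1,L}$ gives $\nabla v(s)+xv(s)/|x|^2\in L^2(|x|>r)$. Thus $v(s)\in H^1$.

\emph{$\triangleright$ Step 5: the limit is a strong solution.} Take $s$ such that $v(s)\in H^1$ and \eqref{free} holds. Let $\tilde v$ be the global $H^1$ solution of the undamped equation with $\tilde v(s)=v(s)$. Fix $S>s$. For large $n$, the function $d_n=\|u_n-\tilde v\|_X$ is continuous on $[s,S]$, and $d_n(s)\to0$.

By the mass bound and interpolation, $\|u_n\|_q\lesssim1+\|u_n\|_X$ for $2\le q\le r_-$. As long as $d_n\le1$, both $\||u_n|^2\|_*$ and $D_n$ are therefore bounded independently of $n$. Then \eqref{disp} and \eqref{free} give
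$$d_n(t)\le o(1)+C\int_s^tK(t-\tau)\big(D_n(\tau)^{1/p'}+d_n(\tau)\big)d\tau .$$
Since $D_n$ is bounded there and tends to $0$ in $L^1$, its contribution tends to $0$ uniformly. Gronwall's lemma with the integrable kernel $K$, and a continuity argument, show that $d_n\to0$ uniformly on $[s,S]$. So $v=\tilde v$ almost everywhere on $[s,\infty)$.

As $s$ can be taken arbitrarily negative, $v$ agrees almost everywhere with a solution in $C(\R;H^1)$ of the undamped equation. It satisfies $v=\cK F_0(v)$, and it vanishes on $\R\times\{a>0\}$, where $\{a>0\}$ is open and nonempty. Proposition \ref{rigid} gives $v=0$, which contradicts Step 2. \qed

\end{document}
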